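\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[nohead]{geometry}
\usepackage{setspace}
\usepackage[round,comma]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\mathrm{var}}

\begin{document}
\title{A Short Proof of the Optimal Disclosure Rule\\ for Adaptive Organizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\onehalfspacing
\begin{abstract}\noindent
This paper gives a short, self-contained proof of Tamura's (2025) characterization of the optimal public signal for a network of agents who trade off adaptation against coordination. I split the state into independent statistics and observe that, under any signal, the principal's loss on each statistic is a weighted average of two numbers: the loss from hiding it and the loss from announcing it. The principal therefore picks the smaller number for each statistic. When all pairs of agents generate the same synergy, comparing the two numbers gives the Laplacian eigenvalue cutoffs. The argument uses no semidefinite program, matrix inequality, or duality, and it identifies every optimal signal.
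\end{abstract}

\clearpage
\section{Introduction}

A head office that knows the conditions facing its branches has to decide how much to tell them. Detailed news lets each branch fit its own market. It also pulls the branches apart, and they may care less about staying together than the head office does.

\citet{tamura2025} solves this problem when the motives to coordinate are described by graphs. His main result (Proposition~6 there) concerns a principal who values coordination equally across all pairs of the $n$ agents. She announces the average state, together with the statistic defined by each Laplacian eigenvector of the agents' graph whose eigenvalue $\lambda$ satisfies $2\beta(n-\lambda)\leq 1$, where $\beta$ is the weight on coordination. The optimization over signals is not carried out in that paper. It is supplied by a theorem on quadratic persuasion (Theorem~1 there), quoted from \citet{tamura2018}.

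In this paper, I prove both results directly from the payoff functions. The idea is to put a price on variance. Any signal divides the variance of a statistic into a part that the agents learn and a part that they do not. A unit that they do not learn costs the principal $1$, as a failure to adapt. A unit that they learn costs her some amount $c$, determined by how they act on it. For suitably chosen statistics these costs add up, so the loss on each is proportional to
\[
(1-t)\cdot 1+t\cdot c,\qquad 0\leq t\leq 1,
\]
where $t$ is the share learned. The statistics are independent, so the principal can set $t=1$ wherever $c\leq 1$ and $t=0$ elsewhere. Under uniform synergy, the average has $c=0$, and every other Laplacian eigenvector has
\[
c=\frac{(\beta\lambda)^2+2\beta n}{(1+\beta\lambda)^2}.
\]
The inequality $c\leq 1$ is Tamura's cutoff.

\paragraph{Related literature}

The model and the disclosure rules are due to \citet{tamura2018,tamura2025}, within the persuasion framework of \citet{kg2011}. The contribution here is the proof.

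The existing proof has five steps. It (i) reduces the principal's payoff to a generally indefinite quadratic form in the posterior mean, (ii) rewrites this as a linear function of the covariance matrix of that mean, (iii) relaxes the feasible covariance matrices to an interval in the semidefinite order, (iv) solves the resulting semidefinite program, and (v) finds a signal that attains the solution. Step (i) is in \citet[Appendix~B.2]{tamura2025} and the rest are in \citet{tamura2012,tamura2018}. \citet[Lemma~3]{ml2022} give a concise treatment of step (iv) that describes all its solutions. The proof below has no steps (ii)--(iv). In their place is the fact that a weighted average of two numbers is at least the smaller one. Step (i) shrinks to substituting the equilibrium action into the loss.

Other treatments of quadratic persuasion go through duality or optimal transport (\citealp{ms2021}; \citealp{ks2022}; \citealp{dk2024}). In particular, \citet{ks2022} prove uniqueness in the Gaussian case for a nondegenerate form. These methods reach well beyond normal priors, but they are not needed for the present model.

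Two earlier calculations are closest to mine. \citet[proof of Theorem~1]{kgy2022} study a privacy game with one receiver. Using Tamura's change of variables, they write the sender's objective as a sum of mean squared errors of independent coordinates, with weights of both signs, and observe that she wants to convey some coordinates and hide the others. Arguing one coordinate at a time is thus their idea, and my saving over their argument is smaller than my saving over the semidefinite one. To apply their argument to an organization, one would first perform step (i) and then convert the result into signed errors. I split the original loss instead, so that the signed objective never has to be derived. Second, the two-agent examples in \citet[Section~4.2]{tamura2025} already display the loss as a weighted average of two costs, for a one-parameter family of normal signals. I show that this formula holds for every signal and every pair of graphs, and that it is enough to prove the theorem. The use of network eigenvectors to decouple a quadratic game is familiar from \citet{ggg2020}.

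\section{Model}

The setting is that of \citet{tamura2025}. There are $n\geq 2$ agents, with actions $\bm a\in\mathbb R^n$ and local states $\bm x\sim N(\mu\bm 1_n,\sigma^2I_n)$, where $\sigma^2>0$ and $\bm 1_n=(1,\dots,1)'$. Agent $i$ minimizes the expectation of
\begin{equation}\label{eq:agent}
(a_i-x_i)^2+\beta\sum_{k}g_{ik}(a_i-a_k)^2,
\end{equation}
while the principal minimizes the expectation of the \textit{loss}
\begin{equation}\label{eq:principal}
\ell(\bm a,\bm x)=\|\bm a-\bm x\|^2+\beta\sum_{i}\sum_{k}\tilde g_{ik}(a_i-a_k)^2 .
\end{equation}
Here $\beta\geq 0$. The \textit{incentive graph} $G=[g_{ik}]$ and the \textit{synergy graph} $\widetilde G=[\tilde g_{ik}]$ are symmetric matrices with nonnegative entries and zero diagonals. They may be weighted or disconnected.

The principal commits to a \textit{public signal} $\varphi:\mathbb R^n\to\Delta(M)$, with $M$ an arbitrary measurable space. The agents see only its realization $m$ and then play a Nash equilibrium. The signal \textit{informs the agents of} a variable $y$ if $\E[y|m]=y$. Equalities between random variables hold almost surely.

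\section{Preliminaries}

This section records the facts about graphs and equilibrium that the proof uses.

\subsection{Laplacian matrices}

The Laplacian $L$ of $G$ is the symmetric matrix defined by $(L\bm a)_i=\sum_k g_{ik}(a_i-a_k)$. It satisfies
\[
L\bm 1_n=\bm 0,\qquad 2\bm a'L\bm a=\sum_i\sum_k g_{ik}(a_i-a_k)^2\geq 0 .
\]
Hence it has orthonormal eigenvectors $\bm q_1=\bm 1_n/\sqrt n,\bm q_2,\dots,\bm q_n$ with eigenvalues $0=\lambda_1\leq\lambda_2\leq\dots\leq\lambda_n$. If $\widetilde L$ is the Laplacian of $\widetilde G$, the second term of \eqref{eq:principal} is $2\beta\bm a'\widetilde L\bm a$. The complete graph $K_n$, in which every pair has weight one, has Laplacian $nI_n-\bm 1_n\bm 1_n'$.

\subsection{Equilibrium and the cost of disclosure}

Write $\hat{\bm x}=\E[\bm x|m]$. The conditional expectation of \eqref{eq:agent} is strictly convex in $a_i$, so equilibrium is characterized by the first-order conditions $a_i+\beta(L\bm a)_i=\hat x_i$. Their unique solution is
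\[
\bm a^*=B\hat{\bm x},\qquad B=(I_n+\beta L)^{-1}.
\]
If the state turned out to equal the agents' expectation, the principal would lose
\begin{equation}\label{eq:cost}
\ell(\bm a^*,\hat{\bm x})=\hat{\bm x}'C\hat{\bm x},\qquad C=(I_n-B)^2+2\beta B\widetilde LB .
\end{equation}
I call the symmetric matrix $C$ the \textit{cost matrix}.

\section{General results}

This section allows any pair of graphs.\footnote{The proofs are collected in the Appendix.} Take any orthonormal eigenvectors $\bm z_1,\dots,\bm z_n$ of $C$, with eigenvalues $c_1,\dots,c_n$, and define the statistics $y_j=\bm z_j'\bm x$. Given a signal, let
\[
\hat y_j=\E[y_j|m],\qquad t_j=\var(\hat y_j)/\sigma^2 .
\]
Thus $t_j$ is the share of the variance of $y_j$ that the agents learn.

\subsection{The optimal public signal}

\begin{theorem}\label{thm:general}
Under every public signal, $t_j\in[0,1]$ for all $j$, and
\begin{equation}\label{eq:key}
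\E[\ell(\bm a^*,\bm x)]=\sigma^2\sum_{j=1}^n\bigl[(1-t_j)+t_jc_j\bigr].
\end{equation}
The smallest expected loss is $\sigma^2\sum_j\min\{1,c_j\}$, and a signal attains it if and only if
\begin{equation}\label{eq:optimal}
\hat y_j=y_j\ \text{ whenever } c_j<1,\qquad \hat y_j=\E[y_j]\ \text{ whenever } c_j>1 .
\end{equation}
In particular, the signal $\varphi^*$ that announces $(y_j:c_j\leq 1)$ is optimal. It informs the agents of $y_j$ if and only if $c_j\leq 1$.
\end{theorem}

Equation \eqref{eq:key} explains why noisy or nonlinear messages cannot help. On each statistic they can only produce a loss between those of silence and full disclosure, and the better extreme is available for all statistics at once.

Theorem~1 of \citet{tamura2025} describes the optimal signal by the eigenvectors with nonnegative eigenvalues of $V=B(I_n-2\beta(\widetilde L-L))B$. This is the same signal. Indeed, $I_n-B=\beta LB=\beta BL$, so
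\begin{equation}\label{eq:V}
I_n-C=B\bigl[(I_n+\beta L)^2-\beta^2L^2-2\beta\widetilde L\bigr]B=V,
\end{equation}
and $V$ has eigenvectors $\bm z_j$ with eigenvalues $1-c_j$.

\subsection{The average state}

When all local states move together, informed agents follow them exactly and remain perfectly aligned. Disclosing such a movement costs nothing, which gives Proposition~1 of \citet{tamura2025}.

\begin{corollary}\label{cor:average}
For all $G$, $\widetilde G$, and $\beta$, every optimal signal informs the agents of $\bar x=\frac1n\sum_i x_i$.
\end{corollary}

\section{Uniform synergy graphs}

This section takes $\widetilde G=K_n$, in which case the costs can be read off the Laplacian spectrum of $G$.

\subsection{Characterization}

The next theorem contains the main result of \citet[Proposition~6]{tamura2025}.

\begin{theorem}\label{thm:uniform}
Let $\widetilde G=K_n$. It is optimal to announce $\bar x$ and those statistics $\bm q_j'\bm x$, $j\geq2$, for which
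\begin{equation}\label{eq:cutoff}
2\beta(n-\lambda_j)\leq 1 .
\end{equation}
For $j\geq 2$, this signal informs the agents of $\bm q_j'\bm x$ if and only if \eqref{eq:cutoff} holds. The same equivalence holds for every optimal signal at each $j\geq 2$ with $2\beta(n-\lambda_j)\neq 1$.
\end{theorem}

Agents who expect the state $\bm q_j$ play $\bm q_j/(1+\beta\lambda_j)$. Their muted response leaves an adaptation loss, and their remaining disagreement causes a coordination loss. The sum is
\begin{equation}\label{eq:cj}
c_j=\underbrace{\Bigl(\frac{\beta\lambda_j}{1+\beta\lambda_j}\Bigr)^2}_{\text{adaptation}}
+\underbrace{\frac{2\beta n}{(1+\beta\lambda_j)^2}}_{\text{coordination}},\qquad j\geq 2,
\end{equation}
and \eqref{eq:cutoff} says that it is at most $1$. At equality the principal is indifferent about the statistic. The rule in \citet{tamura2025}, like $\varphi^*$, breaks the tie in favor of disclosure.

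The two extreme policies are governed by the algebraic connectivity $\lambda_2$ and the spectral radius $\lambda_n$.

\begin{corollary}\label{cor:extreme}
Let $\widetilde G=K_n$. Announcing $\bm x$ is optimal if and only if $2\beta(n-\lambda_2)\leq 1$. Announcing $\bar x$ alone is optimal if and only if $2\beta(n-\lambda_n)\geq 1$.
\end{corollary}

\subsection{Example}

Let $G$ be a star on $n\geq3$ agents with center $1$. The vector $(n-1,-1,\dots,-1)'$ has eigenvalue $n$ and cost $1-(1+\beta n)^{-2}<1$, so the gap between the center and the periphery is always announced. A contrast among peripheral agents has eigenvalue $1$ and cost $(\beta^2+2\beta n)/(1+\beta)^2$. Hence $\varphi^*$ reveals everything when $2\beta(n-1)\leq1$, and only $x_1$ and $\bar x$ otherwise, in agreement with \citet[Proposition~9]{tamura2025}.

\section{Extensions}

\subsection{Correlated local states}

The quoted persuasion theorem also has a version for correlated states (\citealp[Theorem~2]{tamura2025}). For completeness I prove it too, for an arbitrary symmetric matrix. At this level of generality the argument is essentially the coordinatewise one of \citet{kgy2022}.

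\begin{proposition}\label{prop:correlated}
Let $\bm x\sim N(\bm\mu,\Sigma)$ with $\Sigma$ positive definite, and let $W$ be any symmetric matrix. Let $\bm w_1,\dots,\bm w_n$ be orthonormal eigenvectors of $\Sigma^{1/2}W\Sigma^{1/2}$, with eigenvalues $\omega_1,\dots,\omega_n$. Announcing $(\bm w_j'\Sigma^{-1/2}\bm x:\omega_j\geq0)$ maximizes $\E[\hat{\bm x}'W\hat{\bm x}]$ over all public signals. For $W=V$, it minimizes the principal's expected loss.
\end{proposition}

\subsection{Unequal coordination weights}

Suppose that the principal's weight in \eqref{eq:principal} is $\tilde\beta\geq 0$ rather than $\beta$. The only change is that $2\tilde\beta$ replaces $2\beta$ in \eqref{eq:cost} and \eqref{eq:cj}. Theorem~\ref{thm:general} and Corollary~\ref{cor:average} hold with the same proofs, and the cutoff \eqref{eq:cutoff} becomes $2\tilde\beta n\leq 1+2\beta\lambda_j$, as in \citet[Section~6.2]{tamura2025}.

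\section{Conclusion}

The optimal signal follows from one comparison for each statistic: a unit of variance costs $1$ if hidden and $c_j$ if disclosed. The graphs matter only through the choice of statistics and the numbers $c_j$. Normality is used only to announce some statistics without moving the expectations of the others. Formula \eqref{eq:key}, and the lower bound that it gives, hold for every prior with mean $\mu\bm 1_n$ and covariance $\sigma^2I_n$.

\appendix
\section*{Appendix}
\section{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Subtracting $\mu$ from every state and action changes no payoff, so let $\mu=0$. Fix a signal. The error $\bm x-\hat{\bm x}$ has conditional mean zero, so it is orthogonal to every square-integrable function of $m$. Orthogonality to $\hat y_j$ gives
\begin{equation}\label{eq:share}
\E[(y_j-\hat y_j)^2]=\sigma^2-\E[\hat y_j^2]=\sigma^2(1-t_j),
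\end{equation}
so $t_j\in[0,1]$. Orthogonality to $\bm a^*-\hat{\bm x}$, followed by \eqref{eq:cost}, gives
\begin{equation}\label{eq:split}
\begin{aligned}
\E[\ell(\bm a^*,\bm x)]
&=\E\|\bm x-\hat{\bm x}\|^2+\E[\ell(\bm a^*,\hat{\bm x})]\\
&=\sum_j\Bigl(\E[(y_j-\hat y_j)^2]+c_j\E[\hat y_j^2]\Bigr)
=\sigma^2\sum_j\bigl[(1-t_j)+t_jc_j\bigr].
\end{aligned}
\end{equation}
The $j$th bracket is a weighted average of $1$ and $c_j$, so it is at least $\min\{1,c_j\}$. Equality holds in every bracket if and only if $t_j=1$ whenever $c_j<1$ and $t_j=0$ whenever $c_j>1$. By \eqref{eq:share}, this is condition \eqref{eq:optimal}.

The $y_j$ are jointly normal and uncorrelated, hence independent. Under $\varphi^*$, therefore, $\hat y_j=y_j$ if $c_j\leq1$, and $\hat y_j=0\neq y_j$ otherwise. So $\varphi^*$ satisfies \eqref{eq:optimal} and attains the bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:average}]
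Since $B\bm 1_n=\bm 1_n$ and $\widetilde L\bm 1_n=\bm 0$, \eqref{eq:cost} gives $C\bm 1_n=\bm 0$. Apply \eqref{eq:optimal} with $\bm z_1=\bm q_1$ and $c_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
As just shown, $C\bm q_1=\bm 0$. For $j\geq2$, $B\bm q_j=\bm q_j/(1+\beta\lambda_j)$, and $\widetilde L\bm q_j=n\bm q_j$ because $\bm q_j\perp\bm 1_n$. Hence $C\bm q_j=c_j\bm q_j$ with $c_j$ as in \eqref{eq:cj}, and $1-c_j$ has the sign of
\[
(1+\beta\lambda_j)^2-(\beta\lambda_j)^2-2\beta n=1-2\beta(n-\lambda_j).
\]
Apply Theorem~\ref{thm:general} with $\bm z_j=\bm q_j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:extreme}]
Take $\bm z_j=\bm q_j$. Announcing $\bm x$ satisfies \eqref{eq:optimal} if and only if $c_j\leq1$ for all $j\geq2$. Announcing $\bar x$ alone satisfies it if and only if $c_j\geq1$ for all $j\geq2$. Since $1-2\beta(n-\lambda_j)$ is nondecreasing in $j$, the first condition is decided at $j=2$ and the second at $j=n$.
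\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:correlated}]
The variables $y_j=\bm w_j'\Sigma^{-1/2}(\bm x-\bm\mu)$ are independent and standard normal. As in \eqref{eq:share}, $t_j=\E[\hat y_j^2]$ lies in $[0,1]$. Since $\hat{\bm x}=\bm\mu+\Sigma^{1/2}\sum_j\hat y_j\bm w_j$ and $\E[\hat y_j]=0$,
\[
\E[\hat{\bm x}'W\hat{\bm x}]=\bm\mu'W\bm\mu+\sum_j\omega_jt_j .
\]
The stated signal has $t_j=1$ when $\omega_j\geq0$ and $t_j=0$ otherwise, so it maximizes every term. Finally, the first line of \eqref{eq:split} holds for any prior with finite second moments. Together with \eqref{eq:cost}, \eqref{eq:V}, and $\E\|\bm x-\hat{\bm x}\|^2=\E\|\bm x\|^2-\E\|\hat{\bm x}\|^2$, it gives $\E[\ell(\bm a^*,\bm x)]=\E\|\bm x\|^2-\E[\hat{\bm x}'V\hat{\bm x}]$, which proves the last claim.
\end{proof}

\end{document}
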